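\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assertion}[theorem]{Assertion}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\case}[2]{\medskip\noindent{\bf Case #1.} {\it #2}\par\smallskip}

\title{On the existence of strongly keen bridge splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Ido, Jang and Kobayashi:
strongly keen $(g,b)$-splittings of distance $n$ exist for all $g\ge 0$, $b\ge 1$
and $n\ge 1$ with $(g,b)\ne(0,1)$ and $(g,b,n)\ne(0,3,1)$.
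The proof is an induction on $g+b$, in which one trivial tangle serves for all $n$.
From the geometry of curve complexes, it uses only that they are connected and unbounded.
\end{abstract}

\tableofcontents

\part{Introduction and background}

\section{Introduction}

The {\it distance} of a Heegaard splitting, defined by Hempel \cite{He}, records how far
apart the meridians of the two handlebodies lie in the curve complex.
The definition also makes sense for a bridge splitting $(V_1,t_1)\cup_{(F,P)}(V_2,t_2)$
of a link in a closed orientable $3$-manifold.
Let $\DD_i$ be the set of essential curves in $F\setminus P$ that bound disks in $V_i\setminus t_i$.
The distance of the splitting is then the length of a shortest path from $\DD_1$ to $\DD_2$
in the curve complex of $F\setminus P$.

Following Ido, Jang and Kobayashi, we call a splitting {\it keen} if all these shortest paths
have the same endpoints, and {\it strongly keen} if there is only one shortest path.
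They constructed strongly keen Heegaard splittings of genus $g\ge 3$ and distance $n\ge 2$
in \cite{IJK3}.
Keen weakly reducible Heegaard splittings were constructed by E \cite{E}, and keen weakly
reducible bridge spheres with $b\ge 4$ bridges by Pongtanapaisan and Rodman \cite{PR}.
The general existence theorem for bridge splittings is the following.

\begin{theorem}[Ido--Jang--Kobayashi \cite{IJK4}]\label{thm-main}
Let $g\ge 0$, $b\ge 1$ and $n\ge 1$ be integers such that $(g,b)\ne(0,1)$ and
$(g,b,n)\ne(0,3,1)$.
Then some link has a strongly keen $(g,b)$-splitting of distance $n$.
\end{theorem}

This is \cite[Theorem 1.1]{IJK4} together with the case $(g,b)=(0,2)$, which is
\cite[Theorem 1.3]{IJK4}.
Neither exception can be removed: the sets $\DD_i$ are empty when $(g,b)=(0,1)$, and the
case $(0,3,1)$ is ruled out by \cite[Theorem 1.4]{IJK4}.

Our aim is to give a simpler proof of Theorem~\ref{thm-main}.
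From a splitting of large distance with smaller $g+b$, we build a trivial tangle with a
meridian $\alpha$ and a curve $\beta$ disjoint from $\alpha$.
The main point is Proposition~\ref{prop-key}: apart from one easy family, every other
meridian contains arcs that, together with $\beta$, enclose $\alpha$ in an annulus with at
most one puncture.
All our splittings are made of two copies of this tangle.
For $n\ge 2$, we need just one of those arcs.
For $n=1$, an unwanted pair of disjoint meridians would force the surface between $\alpha$
and $\beta$ to be planar with at most two punctures, and this accounts for the exception
$(0,3,1)$.

\begin{remark}
The only earlier proof of Theorem~\ref{thm-main} known to us is the original one.
It is divided into seven ranges of $(g,b,n)$ besides $(g,b)=(0,2)$, and for $n=1$ each
range is subdivided according to the types of two disks.
It also depends on the high distance construction of Ichihara and Saito \cite{IS}, and on
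versions for tangles of Li's theorem \cite{Li} on projections of disk complexes
(\cite[Proposition 5.1]{IJK2} and \cite[Appendix A]{IJK4}).
We need neither of these results: the induction replaces the first, and the nested sets of
Section~\ref{sec-geod} replace the second.
No statement from \cite{IJK4} is assumed.
\end{remark}

\begin{remark}
Several ingredients are borrowed.
The plan of adding one bridge or one handle to a tangle whose meridians are far from a given
curve comes from \cite[Section 4]{IJK4}, and so does the outermost disk argument of
Lemma~\ref{lem-wave}.
For $n=1$ our examples are of the same kind as those of \cite{IJK4}, where the underlying
idea is attributed to \cite{E}; a count of punctures, for $g=0$, appears in
\cite[Section 11]{IJK4}.
Large subsurface projections are used to force paths through prescribed vertices in
\cite{IJK1, IJK3, IJK4} and by Johnson \cite{Jo}, and this goes back to Masur and Minsky
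\cite{MM2}.
Lemma~\ref{lem-turn} (1) is a form of Behrstock's inequality \cite{Be}, and we prove it by
Leininger's argument, which is recorded by Mangahas in \cite[Lemma 2.5]{Ma}.
What we add is Proposition~\ref{prop-key} with the uniform argument for $n=1$ that it
allows, the use of nested sets to control both sets of meridians, and the induction.
\end{remark}

\section{Preliminaries}\label{sec-pre}

A {\it surface} is a compact connected orientable surface from which finitely many interior
points, the {\it punctures}, have been removed.
A {\it loop} is a simple closed curve.
A {\it curve} is an essential loop, that is, one which is not boundary parallel and bounds no
disk with at most one puncture.
Curves are considered up to isotopy.
Any finite family of curves is drawn with pairwise minimal intersection, so that no two of
them form a bigon.
Two curves {\it cross} if they cannot be made disjoint.

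\subsection{Curve complexes}

We need only the $1$-skeletons.
The graph $\CC(X)$ has the curves of the surface $X$ as vertices, and its edges join distinct
disjoint curves.
As usual, if $X$ is a sphere with four holes or a torus with at most one hole (a hole being a
puncture or a boundary component), the edges instead join curves meeting twice or once,
respectively.
In these cases $\CC(X)$ is the {\it Farey graph}: its vertices are the slopes
$p/q\in\mathbb{Q}\cup\{\infty\}$, and $p/q$ is adjacent to $r/s$ when $|ps-qr|=1$.

If $\partial X\ne\emptyset$, the graph $\AC(X)$ has as vertices the curves and the isotopy
classes of essential arcs with ends on $\partial X$.
Its edges join distinct vertices that have disjoint representatives.
We quote the following standard fact.

\begin{lemma}[Masur--Minsky]\label{lem-mm}
Let $X$ be a surface containing a curve.
Then $\CC(X)$ is connected and has infinite diameter.
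If $\partial X\ne\emptyset$, the same holds for $\AC(X)$.
\end{lemma}

For $\CC(X)$, see \cite[Theorem 1.1 and Lemma 2.1]{MM1}.
The passage to $\AC(X)$ is by \cite[Lemma 2.2]{MM2}, which gives
$d_{\CC(X)}(x,y)\le 2\,d_{\AC(X)}(x,y)$ for curves $x$ and $y$.

\begin{lemma}\label{lem-orbit}
Let $G$ be one of the graphs in Lemma~\ref{lem-mm}.
\begin{itemize}
\item[{\rm (1)}] There is a constant $K=K(G)$ such that any two vertices with representatives
meeting at most twice are at distance at most $K$.
\item[{\rm (2)}] For any curve $c$ and any number $M$, there is a homeomorphism $f$ of $X$,
fixing $\partial X$ pointwise, such that $d_G(c,f(c))>M$.
\end{itemize}
\end{lemma}

\begin{proof}
By the classification of surfaces, the group of homeomorphisms fixing $\partial X$ pointwise
has finitely many orbits of vertices, and finitely many orbits of pairs of vertices meeting at
most twice.
As $G$ is connected, this gives (1), and it shows that all of $G$ lies within bounded distance
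of the orbit of $c$.
That orbit is therefore unbounded, which is (2).
\end{proof}

\subsection{Subsurface projections}

From now on, $F$ is a closed surface of genus $g$, $P\subset F$ is a set of $2b$ points, and
$S=F\setminus P$.
We write $d$ for the distance in $\CC(S)$.
A curve of $S$ is {\it admissible} if it is non-separating or bounds a twice-punctured disk.

Suppose that $(g,b)\ne(0,1),(0,2)$, and let $c$ be admissible.
Cut $S$ along $c$, discard the twice-punctured disk if $c$ separates, and call the result $X_c$.
We write $d_c$ for the distance in $\AC(X_c)$.
For a curve $x\ne c$, the components of $x\cap X_c$ form a set $\pi_c(x)$ of vertices of
$\AC(X_c)$.
It is not empty, because a twice-punctured disk contains no curve.
If $x$ and $y$ are equal or disjoint curves different from $c$, then
\begin{equation}\label{eq-lip}
d_c(\xi,\eta)\le 1\qquad\text{for all }\xi\in\pi_c(x),\ \eta\in\pi_c(y).
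\end{equation}

\subsection{$(g,b)$-splittings}

A {\it $(g,b)$-tangle} $(V,t)$ is a genus-$g$ handlebody $V$ together with a union $t$ of $b$
disjoint properly embedded arcs that is parallel to $\partial V$.
The disks giving the parallelism are {\it bridge disks}.
We identify $(\partial V,\partial t)$ with $(F,P)$.
A {\it meridian} is a curve of $S$ bounding a disk in $V\setminus t$, and $\DD(V,t)$ is the set
of meridians.
We use three elementary facts.
\begin{itemize}
\item[(T1)] If $(g,b)\ne(0,1)$, some meridian bounds a twice-punctured disk in $S$.
It is the boundary of the frontier of a neighborhood of a bridge disk.
\item[(T2)] An inessential loop of $S$ that bounds a disk in $V\setminus t$ bounds an
unpunctured disk in $S$.
Indeed, the disk in $V\setminus t$ separates $V$, and each arc of $t$ has both ends on the same
side.
\item[(T3)] Two meridians have algebraic intersection number zero in $F$, since both bound
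disks in $V$.
\end{itemize}

A {\it $(g,b)$-splitting} of a link is a decomposition of the pair formed by the ambient
manifold and the link into two $(g,b)$-tangles with common boundary.
Given a $(g,b)$-tangle $(V,t)$ and any homeomorphism $h$ of $S$, we can glue two copies of
$(V,t)$ by $h$.
The result is a $(g,b)$-splitting of a link in a closed orientable $3$-manifold, with
\[
\DD_1=\DD(V,t),\qquad \DD_2=h(\DD(V,t)).
\]

\section{Unique geodesics}\label{sec-geod}

In this section $(g,b)\ne(0,1)$.
An {\it admissible edge} is an ordered pair $(c,c')$ of admissible curves that are adjacent in
$\CC(S)$.
We associate with it a set of curves $\Omega(c,c')$.
\begin{itemize}
\item If $(g,b)\ne(0,2)$, put
\[
\Omega(c,c')=\{x\ne c'\mid d_{c'}(c,\xi)\le 1\text{ for some }\xi\in\pi_{c'}(x)\}.
\]
\item If $(g,b)=(0,2)$, choose slope coordinates with $c=0$ and $c'=\infty$, and let
$\Omega(c,c')$ be the set of slopes $z$ with $|z|<1$.
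The coordinates are unique up to sign, so this set is well defined.
\end{itemize}
In both cases,
\begin{equation}\label{eq-omega}
c\in\Omega(c,c')\qquad\text{and}\qquad c'\notin\Omega(c,c').
\end{equation}

\begin{lemma}\label{lem-turn}
Let $(c,c')$ be an admissible edge and let $n\ge 2$.
There is a homeomorphism $f$ of $S$ fixing $c'$ such that $c''=f(c)$ has the following
properties.
\begin{itemize}
\item[{\rm (1)}] $\Omega(c,c')\subset\Omega(c',c'')$ and $\Omega(c'',c')\subset\Omega(c',c)$.
\item[{\rm (2)}] Every path of length at most $n$ from $\Omega(c,c')$ to $\Omega(c'',c')$
contains $c'$.
\end{itemize}
\end{lemma}

\begin{proof}
We follow the two cases of the definition.

\case{1}{$(g,b)\ne(0,2)$.}

Let $K=K(\AC(X_{c'}))$.
By Lemma~\ref{lem-orbit} (2), there is a homeomorphism $f$ supported in $X_{c'}$ such that
\begin{equation}\label{eq-far}
d_{c'}(c,c'')>n+K+2.
\end{equation}

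Let $x\in\Omega(c,c')$, and let $\xi$ be a component of $x\cap X_{c'}$ with $d_{c'}(c,\xi)\le 1$.
Then $d_{c'}(\xi,c'')>K$, so $\xi$ meets $c''$ at least three times.
Three consecutive intersection points along $\xi$ cut out two adjacent subarcs, and at least
one of them lies in $X_{c''}$.
That subarc is a component of $x\cap X_{c''}$ disjoint from $c'$.
Hence $x\in\Omega(c',c'')$.
Since (\ref{eq-far}) is symmetric in $c$ and $c''$, both inclusions in (1) follow.

If a path as in (2) avoided $c'$, we could project each of its vertices to $\AC(X_{c'})$.
Then (\ref{eq-lip}) would give $d_{c'}(c,c'')\le 1+n+1$, contrary to (\ref{eq-far}).

\case{2}{$(g,b)=(0,2)$.}

Take $c=0$ and $c'=\infty$, and let $f$ be the power of a half twist that acts by
$z\mapsto z+n+2$.
For an integer $j$ we have
\[
\Omega(j,\infty)=\{z : |z-j|<1\},\qquad \Omega(\infty,j)=\{z : |z-j|>1\}\cup\{\infty\},
\]
which gives (1).
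Adjacent finite slopes differ by at most $1$, whereas a slope in $\Omega(0,\infty)$ and a slope
in $\Omega(n+2,\infty)$ differ by more than $n$.
This gives (2).
\end{proof}

\begin{proposition}\label{prop-geod}
Let $(\alpha,\beta)$ be an admissible edge whose ends are interchanged by a homeomorphism
$\sigma$ of $S$.
Let $A$ be a set of curves such that $\alpha\in A\subset\Omega(\alpha,\beta)$ and $\alpha$ is
the only element of $A$ adjacent to $\beta$.
Then for each $n\ge 2$ there is a homeomorphism $h$ of $S$ such that $d(A,h(A))=n$ and there is
exactly one path of length $n$ from $A$ to $h(A)$.
\end{proposition}

\begin{proof}
Put $c_0=\alpha$, $c_1=\beta$ and $h_1=\sigma$.
For $i=1,\dots,n-1$, let $f_i$ be the homeomorphism that Lemma~\ref{lem-turn} gives for
$(c_{i-1},c_i)$ and $n$, and put
\[
c_{i+1}=f_i(c_{i-1}),\qquad h_{i+1}=f_i\circ h_i\circ\sigma .
\]
By induction, $h_i$ sends $(\alpha,\beta)$ to $(c_i,c_{i-1})$.
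Let $h=h_n$.
Then $[c_0,\dots,c_n]$ is a path from $A$ to $h(A)$, and Lemma~\ref{lem-turn} (1) gives
\begin{equation}\label{eq-nest}
\begin{aligned}
A&\subset\Omega(c_0,c_1)\subset\Omega(c_1,c_2)\subset\dots\subset\Omega(c_{n-1},c_n),\\
h(A)&\subset\Omega(c_n,c_{n-1})\subset\Omega(c_{n-1},c_{n-2})\subset\dots\subset\Omega(c_1,c_0).
\end{aligned}
\end{equation}
Let $1\le i\le n-1$.
By (\ref{eq-omega}) and (\ref{eq-nest}), the set $\Omega(c_{i-1},c_i)$ contains $A$ and
$c_0,\dots,c_{i-1}$, the set $\Omega(c_{i+1},c_i)$ contains $h(A)$, and neither contains $c_i$.
So $c_1,\dots,c_{n-1}$ are distinct and lie outside $A\cup h(A)$.

Let $[x_0,\dots,x_m]$ be a path from $A$ to $h(A)$ with $m\le n$.
By Lemma~\ref{lem-turn} (2), it contains each of $c_1,\dots,c_{n-1}$, necessarily as an
interior vertex.
Hence $m=n$, and there are no other interior vertices.
In particular $d(A,h(A))=n$.
Both paths are thus shortest, so $d(A,x_i)=i=d(A,c_i)$ for all $i$.
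It follows that $x_i=c_i$ for $1\le i\le n-1$.
Finally, $x_0\in A$ is adjacent to $c_1=\beta$, and $x_n\in h(A)$ is adjacent to
$c_{n-1}=h(\beta)$.
Therefore $x_0=\alpha=c_0$ and $x_n=h(\alpha)=c_n$.
\end{proof}

\section{Tangles for the proof of Theorem~\ref{thm-main}}\label{sec-tangle}

In this section $(g,b)\ne(0,1),(0,2)$.
Put
\[
(g',b')=\begin{cases}(g,b-1)&\text{if }b\ge 2,\\ (g-1,1)&\text{if }b=1.\end{cases}
\]
Thus $(g',b')=(0,1)$ exactly when $(g,b)=(1,1)$.
We work under the following hypothesis, which the induction in Section~\ref{sec-n2} will supply.
\begin{itemize}
\item[(H)] Either $(g,b)=(1,1)$, or there are $(g',b')$-splittings of arbitrarily large distance.
\end{itemize}

\subsection{The construction}

We first choose a $(g',b')$-tangle $(V',t')$ and a punctured disk $B$ in
$S'=\partial V'\setminus t'$, and we put $\beta=\partial B$.
If $(g,b)=(1,1)$, then $S'$ is a twice-punctured sphere, and we take $B$ to be a once-punctured
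disk.
Otherwise, take a $(g',b')$-splitting of distance at least $K(\CC(S'))+2$.
Let $(V',t')$ be one of its tangles, and use (T1) to choose a twice-punctured disk $B$ bounded
by a meridian of the other.
A curve that does not cross $\beta$ is within distance $1$ of $\beta$, so
Lemma~\ref{lem-orbit} (1) gives:
\begin{itemize}
\item[($\ast$)] A curve of $S'$ that does not cross $\beta$ meets every meridian of $(V',t')$
at least three times.
\end{itemize}

Choose small unpunctured disks $O\subset S'\setminus B$ and $O'\subset\operatorname{int}B$ that
miss a system of bridge disks for $t'$.
We define a $(g,b)$-tangle $(V,t)$ as follows.
\begin{itemize}
\item If $b\ge 2$, take a $3$-ball $U$ containing one boundary parallel arc, and glue an
unpunctured disk in $\partial U$ to $O$. (The disk $O'$ is not used.)
\item If $b=1$, glue $O$ to $O'$ by an orientation-reversing homeomorphism.
\end{itemize}
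In both cases $O$ becomes a properly embedded disk $E\subset V\setminus t$.
Cutting $V$ along $E$ gives back $V'\sqcup U$ or $V'$, and we call the two resulting copies of
$E$ the {\it scars}.
Put
\[
\alpha=\partial E,\qquad Y=S'\setminus\operatorname{int}(B\cup O).
\]
Then $\alpha$ is a meridian of $(V,t)$, and $Y$ is a subsurface of $S$ with boundary
$\alpha\cup\beta$.

If $b\ge 2$, then $\alpha$ and $\beta$ bound disjoint twice-punctured disks in $S$, and $Y$ has
genus $g$ and $2b-4$ punctures.
If $b=1$, then $\alpha$ and $\beta$ are non-separating, they are homologous in $F$ when suitably
oriented, and they cut $S$ into $Y$ and the punctured annulus $B\setminus\operatorname{int}O'$.
In that case $Y$ has genus $g-1$, and it is a once-punctured annulus if $g=1$.

In every case $(\alpha,\beta)$ is an admissible edge.
By the classification of surfaces, there is a homeomorphism $\sigma$ of $S$ that preserves $Y$
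and interchanges $\alpha$ and $\beta$.

\subsection{The meridians}

We call a meridian of $(V,t)$ a {\it band sum} if $b=1$ and it bounds an unpunctured one-holed
torus in $S$ that contains $\alpha$.

\begin{lemma}\label{lem-wave}
Let $a\ne\alpha$ be a meridian of $(V,t)$ that is not a band sum.
Then $(V',t')$ has a meridian $\mu$ of one of the following forms:
\begin{itemize}
\item $\mu=a$, and $a$ is disjoint from $\alpha$;
\item $\mu$ is the union of an arc in a scar and a subarc of $a$ whose interior misses $\alpha$.
\end{itemize}
In particular, $(g,b)\ne(1,1)$.
\end{lemma}

\begin{proof}
Let $D\subset V\setminus t$ be a disk bounded by $a$ and transverse to $E$.
After surgery along innermost disks of $E$, we may assume that $D\cap E$ consists of arcs.
Let $\Delta=D$ if $D\cap E=\emptyset$, and otherwise let $\Delta$ be an outermost disk cut off
from $D$ by these arcs.
Then $\Delta$ is properly embedded in $V'$ or $U$.
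If $\partial\Delta$ is essential in the punctured boundary of this piece, then that boundary is
not a twice-punctured sphere.
So the piece is $V'$, $(g,b)\ne(1,1)$, and $\mu=\partial\Delta$ is as required.
Suppose instead that $\partial\Delta$ is inessential.
By (T2), it bounds an unpunctured disk $Q$ in the boundary of the piece.

\case{1}{$D\cap E=\emptyset$.}

According as $Q$ contains no scar, one scar or both scars, $a$ is inessential in $S$, isotopic
to $\alpha$, or a band sum.
Each of these is excluded.

\case{2}{$D\cap E\ne\emptyset$.}

Here $\partial\Delta$ consists of a subarc $u$ of $a$ and an arc in a scar $O_1$.
The closure $Q_0$ of $Q\setminus O_1$ is a disk bounded by $u$ and a subarc of $\partial O_1$.
As $a$ and $\alpha$ form no bigon, $Q_0$ contains the other scar $O_2$.
Cut $a$ into arcs along $\alpha$.
An arc starting on $\partial O_2$ stays in the annulus $Q_0\setminus\operatorname{int}O_2$.
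It cannot return to $\partial O_2$ without forming a bigon, so it ends on $\partial O_1$.
Both ends of $u$ also lie on $\partial O_1$.
Thus $a$ has more points on $\partial O_1$ than on $\partial O_2$, which is impossible because
both circles are copies of $\alpha$.
\end{proof}

\begin{proposition}\label{prop-key}
Let $a\ne\alpha$ be a meridian of $(V,t)$ that is not a band sum, and let $\Gamma$ be the union
of the arcs of $a\cap Y$ that have both ends on $\beta$.
Then the component of $Y\setminus(\beta\cup\Gamma)$ containing $\alpha$ is a half-open annulus
with at most one puncture.
\end{proposition}

\begin{proof}
We work in $S'$.
Let $\mu$ be given by Lemma~\ref{lem-wave}.
Since $(g,b)\ne(1,1)$, the disk $B$ has two punctures and ($\ast$) applies.
In particular $\mu$ meets $\beta$, so $\mu\setminus\operatorname{int}B$ is a union of arcs with
ends on $\beta$.
At most one of these arcs meets $O$, and all the others belong to $\Gamma$.

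Let $N$ be a thin regular neighborhood of the connected set $B\cup\Gamma$.
Then $\partial N$ misses $\beta$, and by the previous paragraph it meets $\mu$ in at most two
points.
By ($\ast$), each component of $\partial N$ is inessential, and so bounds a disk with at most
one puncture.
Such a disk cannot contain $B$, so it lies on the side away from $N$.
Hence every component of $S'\setminus(B\cup\Gamma)$ is an open disk with at most one puncture.
Removing $\operatorname{int}O$ from the component that contains $O$ gives the annulus in the
statement.
\end{proof}

\begin{corollary}\label{cor-key}
Every meridian of $(V,t)$ other than $\alpha$ crosses $\beta$, and
$\DD(V,t)\subset\Omega(\alpha,\beta)$.
\end{corollary}

\begin{proof}
We have $\alpha\in\Omega(\alpha,\beta)$ by (\ref{eq-omega}).
For a meridian $a\ne\alpha$, it suffices to find an arc of $a\cap X_\beta$ disjoint from
$\alpha$.

Suppose that $a$ is not a band sum.
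Then $(g,b)\ne(1,1)$, so $Y$ has positive genus or at least two punctures.
Hence $\Gamma\ne\emptyset$ by Proposition~\ref{prop-key}, and any arc of $\Gamma$ will do.

Suppose that $a$ is a band sum, bounding a one-holed torus $T\supset\alpha$.
Some curve in $T$ meets $\alpha$ once, and $\beta$ is homologous to $\alpha$, so $\beta$ does
not lie outside $T$.
Nor does $\beta$ lie inside $T$, where every non-separating curve disjoint from $\alpha$ is
isotopic to $\alpha$.
So $a$ crosses $\beta$.
Since $a$ misses $\alpha$, any arc of $a\cap X_\beta$ will do.
\end{proof}

\part{Proof of Theorem~\ref{thm-main}}

\section{Proof of Theorem~\ref{thm-main} when $n\ge 2$}\label{sec-n2}

We prove the theorem for all $n\ge 2$ at once, by induction on $g+b$.

If $(g,b)=(0,2)$, let $(V,t)$ be a rational tangle.
It has a single meridian $\alpha$.
Choose slope coordinates with $\alpha=0$, let $\beta=\infty$, and let $\sigma$ be a
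homeomorphism acting by $z\mapsto -1/z$.

If $(g,b)\ne(0,2)$, then (H) holds.
Indeed, either $(g,b)=(1,1)$, or $(g',b')\ne(0,1)$ and the induction hypothesis applies,
because $g'+b'=g+b-1$.
Let $(V,t)$, $\alpha$, $\beta$ and $\sigma$ be as in Section~\ref{sec-tangle}.

The set $A=\DD(V,t)$ satisfies the hypotheses of Proposition~\ref{prop-geod}, by
(\ref{eq-omega}) in the first case and by Corollary~\ref{cor-key} in the second.
Glue two copies of $(V,t)$ by the homeomorphism $h$ of that proposition.
The resulting $(g,b)$-splitting has distance $n$ and is strongly keen.
\qed

\section{Proof of Theorem~\ref{thm-main} when $n=1$}\label{sec-n1}

Now $(g,b)\ne(0,1),(0,3)$.
Take $(V,t)$, $\alpha$, $\beta$ and $\sigma$ as in Section~\ref{sec-n2}, and glue two copies of
$(V,t)$ by $\sigma$.
Then $\alpha\in\DD_1$ and $\beta\in\DD_2=\sigma(\DD_1)$ are adjacent.
If $(g,b)=(0,2)$, there are no other meridians and we are done.
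Otherwise, the following assertion shows that the splitting has distance $1$ and is strongly
keen.

\begin{assertion}
If $a\in\DD_1$ and $a^*\in\DD_2$ are disjoint (possibly parallel), then $a=\alpha$ and
$a^*=\beta$.
\end{assertion}

\begin{proof}
Through $\sigma$, the results of Section~\ref{sec-tangle} apply to $\DD_2$ with the roles of
$\alpha$ and $\beta$ interchanged.
If $a=\alpha$, then $a^*$ misses $\alpha$, so $a^*=\beta$ by Corollary~\ref{cor-key}.
Likewise $a^*=\beta$ implies $a=\alpha$.
Assume, then, that $a\ne\alpha$ and $a^*\ne\beta$.
By the same corollary, $a$ crosses $\beta$ and $a^*$ crosses $\alpha$.

Suppose that $a$ is a band sum, bounding a one-holed torus $T\supset\alpha$.
Since $a^*$ misses $\partial T$ and crosses $\alpha$, it lies in $T$.
Crossing curves in a one-holed torus have non-zero algebraic intersection number.
As $\beta$ is homologous to $\alpha$, the algebraic intersection number of $a^*$ and $\beta$ is
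non-zero too.
This contradicts (T3), since both curves belong to $\DD_2$.
So $a$ is not a band sum, and by symmetry neither is $\sigma^{-1}(a^*)$.
By Lemma~\ref{lem-wave}, $(g,b)\ne(1,1)$.
Since also $(g,b)\ne(0,2),(0,3)$,
\begin{equation}\label{eq-big}
Y\text{ has positive genus or at least four punctures.}
\end{equation}

Let $\Gamma$ be the union of the arcs of $a\cap Y$ with both ends on $\beta$, and let $\Gamma^*$
be the union of the arcs of $a^*\cap Y$ with both ends on $\alpha$.
Let $R$ be the component of $Y\setminus(\beta\cup\Gamma)$ containing $\alpha$, and let $R^*$ be
the component of $Y\setminus(\alpha\cup\Gamma^*)$ containing $\beta$.
By Proposition~\ref{prop-key}, each of $R$ and $R^*$ is a half-open annulus with at most one
puncture.

The compact connected set $\alpha\cup\Gamma^*$ misses $\beta\cup\Gamma$, so it lies in $R$.
A loop near the open end of $R$ therefore cuts off an annulus $R_0\subset R$, with at most one
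puncture, that contains $\alpha\cup\Gamma^*$.
The complement $Y\setminus R_0$ is connected, contains $\beta$ and misses $\alpha\cup\Gamma^*$,
so it lies in $R^*$.
Thus a single loop cuts $Y$ into two planar pieces, each with at most one puncture.
This contradicts (\ref{eq-big}).
\end{proof}

Theorem~\ref{thm-main} is now proved in all cases.

\end{document}
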